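# Exact solutions for isolated rotating galaxies with positive density in general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of stationary axisymmetric solutions of Einstein's equations is obtained in closed form for isolated, differentially rotating systems of collisionless stars. Each solution is smooth, asymptotically flat and geodesically complete, with positive density everywhere. Two free radial functions set the rotation curve and the streaming motion. The stellar distribution is found by quadratures and proved to be non-negative. In weak fields the streaming speed can be any fraction below one half of the circular speed, and slowly rotating members reach arbitrarily high central redshift. An elementary rotating Plummer model is verified over an explicit parameter range that includes the circular speed of the Milky Way. The galaxies are spheroidal rather than disc-shaped.

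---

The simplest picture of a galaxy is a finite mass of freely falling stars that fills a three-dimensional region, rotates differentially and lies in asymptotically flat space. No exact solution of Einstein's equations with all these properties appears to be known. Galoppo and Wiltshire [1] found exact differentially rotating solutions for a single stream of dust, which they interpret as an average over stars oscillating through the galactic plane. Their density turns negative beyond a finite radius, and their spacetimes are not asymptotically flat in the usual sense. In this Letter we remove both defects by retaining the individual stellar orbits. The source is then a superposition of geodesic dust streams, so that we solve the Einstein–Vlasov equations.

Earlier rigidly rotating dust models of galaxies [2] are singular, and no regular isolated three-dimensional solution with a single stream is known [3]. The exact isolated solutions that do rotate are infinitely thin discs [4,5]. For three-dimensional collisionless matter, Andréasson, Kunze and Rein [6] proved by the implicit function theorem that solutions with small angular momentum exist, and others have been found numerically [7]. Einstein's cluster of stars on circular orbits [8] is explicit but static. Its recent extension to a halo around a spinning black hole is numerical [9]. To our knowledge the solutions below are the first explicit rotating ones.

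We draw on several earlier ideas. Lynden-Bell [10] observed that a spherical Newtonian cluster can rotate, and Bishop [11] built galaxy models from orbits of zero radial thickness. Our metric has the generalized Lense–Thirring form, whose geodesics are known to be integrable [12,13]. Gray and Kubizňák expected such metrics generically to need exotic matter [13]. We also use Eddington's inversion, extended to relativity by Fackerell [14]. The new steps are an exact splitting of Einstein's equations by orbital inclination, and an inversion that remains exact in the presence of frame dragging.

Let us set $G=c=1$ and consider

$$ds^2=-N^2dt^2+B^2dr^2+r^2d\theta^2+r^2\sin^2\theta\,(d\phi-\omega\,dt)^2, \tag{1}$$

where $N$, $B$ and $\omega$ depend only on $r$. A prime denotes $d/dr$, and we put

$$v^2=\frac{rN'}{N},\qquad k=\frac{r\omega'}{2NB}. \tag{2}$$

All components refer to the orthonormal frame $(\mathbf e_0,\mathbf e_r,\mathbf e_\theta,\mathbf e_\phi)$ of the zero angular momentum observers.

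The Einstein tensor follows by reduction along $\partial_\phi$. With $\varrho=r\sin\theta$ and $\mathcal F=\omega'\,dt\wedge dr$, frame dragging adds $-\frac12\varrho^2\mathcal F_{il}\mathcal F_j{}^l$ to $R_{ij}$ and $\frac14\varrho^2\mathcal F_{il}\mathcal F^{il}$ to $R_{\phi\phi}$. It also gives $R_{i\phi}=\nabla^l(\varrho^3\mathcal F_{il})/(2\varrho^2)$. Here $i,j,l$ run over $0,r,\theta$. The non-zero components are therefore

$$\begin{aligned}G^{00}&=8\pi\rho-k^2\sin^2\theta, & G^{0\phi}&=8\pi j\sin\theta, & G^{rr}&=8\pi\Pi+k^2\sin^2\theta,\\ G^{\theta\theta}&=8\pi\Pi_\perp-k^2\sin^2\theta, & G^{\phi\phi}&=8\pi\Pi_\perp-3k^2\sin^2\theta,\end{aligned} \tag{3}$$

where

$$\begin{aligned}8\pi\rho&=\frac{[r(1-B^{-2})]'}{r^2}, & 8\pi\Pi&=\frac{(1+2v^2)B^{-2}-1}{r^2},\\ 8\pi j&=-\frac{(r^3k)'}{Br^3}, & 2\Pi_\perp&=\frac{(r^2\Pi)'}{r}+v^2(\rho+\Pi).\end{aligned} \tag{4}$$

We next sort the stars, of unit rest mass, by the inclination of their orbits. Write the momentum as

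$$p=p^0\mathbf e_0+p^r\mathbf e_r+p^\alpha\mathbf e_\alpha,\qquad \mathbf e_\alpha=\cos\alpha\,\mathbf e_\phi+\sin\alpha\,\mathbf e_\theta .$$

Taking $p^\alpha\in\mathbb R$ and $0\le\alpha<2\pi$ covers momentum space twice. Define

$$L=rp^\alpha,\qquad \mu=\sin\theta\cos\alpha,\qquad w=\mu r\omega .$$

The axial angular momentum is $L_z=\mu L$ and the energy is $E=Np^0+wp^\alpha$. The mass shell condition reads

$$(p^r)^2=\mathcal R:=\frac{(E-\mu\omega L)^2}{N^2}-1-\frac{L^2}{r^2}. \tag{5}$$

The angles enter the Hamiltonian only through $L^2$, which commutes with $L_z$. Hence $E$, $L^2$ and $L_z$ are conserved, and any $f(E,L,\mu)$ that is even under $(L,\mu)\to(-L,-\mu)$ solves the Vlasov equation. By this symmetry it is enough to treat $0\le\mu\le1$.

Define the *planar moments*

$$\mathcal T^{ab}(r,\mu)=\pi\int f\,p^ap^b\,|p^\alpha|\,\frac{dp^r\,dp^\alpha}{p^0},\qquad a,b\in\{0,r,\alpha\}. \tag{6}$$

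The energy-momentum tensor is the average $\langle\mathcal T^{ab}\mathbf e_a\otimes\mathbf e_b\rangle$ over $\alpha$. We have $\langle\cos^2\alpha\rangle=\frac12$, $\langle\cos^4\alpha\rangle=\frac38$ and $\langle\cos^2\alpha\sin^2\alpha\rangle=\frac18$, while terms odd in $p^r$ or in $\alpha$ drop out. By (3), all of Einstein's equations hold if, for each $\mu$,

$$\mathcal T^{00}=\rho-\frac{\mu^2k^2}{4\pi},\quad \mathcal T^{0\alpha}=2\mu j,\quad \mathcal T^{rr}=\Pi+\frac{\mu^2k^2}{4\pi},\quad \mathcal T^{\alpha\alpha}=2\Pi_\perp-\frac{\mu^2k^2}{\pi}. \tag{7}$$

These four conditions are not independent. In the variables $(E,L)$, equation (6) gives $Nr^2\mathcal T^{rr}=2\pi\int f|L|\sqrt{\mathcal R}\,dE\,dL$. From (5),

$$\tfrac12r\,\partial_r\mathcal R=(p^\alpha)^2-\kappa\,p^0p^\alpha-v^2(p^0)^2,\qquad \kappa:=\frac{\mu r^2\omega'}{N}=2\mu rkB. \tag{8}$$

Differentiating the integral shows that the moments of any bounded $f$ supported in $E\le1$ obey the balance condition

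$$\mathcal T^{\alpha\alpha}=\frac{(r^2\mathcal T^{rr})'}{r}+v^2(\mathcal T^{00}+\mathcal T^{rr})+\kappa\,\mathcal T^{0\alpha}. \tag{9}$$

The right-hand sides of (7) also obey (9). The terms without $\mu$ are the last equation of (4), and the terms in $\mu^2$ agree by the expression for $j$.

Two populations of stars will be needed. The *cold* stars move at constant $r$, oscillating in latitude through the equatorial plane. They have $\mathcal R=\partial_r\mathcal R=0$, so by (8) their velocities along $\mathbf e_\alpha$ are

$$v_\pm=\tfrac12\kappa\pm\sqrt{v^2+\tfrac14\kappa^2}. \tag{10}$$

Their motion combines the geodesic flow of the sphere with a rotation about the axis, at rates depending only on $(r,\mu)$. Both flows preserve $\mu$ and the measure $\sin\theta\,d\theta\,d\phi\,d\alpha$. Hence any weights $n_\pm(r,\mu)\ge0$ define a stationary measure solution of the Vlasov equation, with energy-momentum tensor $\langle\sum_\pm n_\pm(\mathbf e_0+v_\pm\mathbf e_\alpha)^{\otimes2}\rangle$.

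Cold stars exert no radial stress, whereas $G^{rr}$ cannot vanish identically when $k\neq0$. We therefore add *warm* stars, with a bounded distribution $f_w$ whose moment $\mathcal T_w^{rr}$ equals the value required by (7). Let $\mathcal T_c^{ab}$ be the remainder when the warm moments are subtracted from (7). Then $\mathcal T^{rr}_c=0$, and (9) gives $\mathcal T_c^{\alpha\alpha}=v^2\mathcal T_c^{00}+\kappa\mathcal T_c^{0\alpha}$. Since $v_\pm^2=v^2+\kappa v_\pm$, the whole remainder is supplied by cold stars with

$$n_\pm=\pm\frac{\mathcal T_c^{0\alpha}-v_\mp\mathcal T_c^{00}}{v_+-v_-}. \tag{11}$$

The problem is thus reduced to finding $f_w\ge0$ with the correct radial stress, and then checking that $n_\pm\ge0$ and $|v_\pm|<1$.

Let us now specify the metric. We measure lengths in units of a scale $b$ and set $s=(1+r^2)^{-1/2}$. Choose $\psi,\varpi\in C^\infty[0,1]$ with $\psi(0)=0$, $\psi(1)=1$ and $\varpi>0$. For positive parameters $\varepsilon$ and $\sigma$, let

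$$\Phi=-\tfrac12\varepsilon\,\psi(s),\qquad \omega=\varepsilon\sigma\,s^3\varpi(s). \tag{12}$$

In linearized theory these potentials belong to a body with density $\rho_N$, circular speed $v_N$ and equatorial streaming speed $\bar v$, where

$$4\pi\rho_N=\frac{(r\Phi)''}{r},\qquad v_N^2=r\Phi',\qquad 16\pi\rho_N\bar v=-\frac{(r^4\omega')'}{r^3}. \tag{13}$$

We use (13) only as definitions. With a constant $A>0$, the exact solution is

$$N^2=1+2\Phi,\qquad B^2=\frac{D^2}{N^2(1+h)},\qquad D^2:=1+2(r\Phi)',\qquad h:=\frac{A\varepsilon^2\sigma^2r^2\psi^6}{N^4}. \tag{14}$$

Our main result is the following.

> *Fix $\psi$ and $\varpi$ such that $\rho_N/(\varepsilon s^5)$ has a positive lower bound. Fix $\zeta<1$, and $\varepsilon_1$ with $\varepsilon_1\max(2\psi-r\psi')<2$. There are constants $A,\sigma_0>0$ such that, whenever*
>
> $$0<\varepsilon\le\varepsilon_1,\qquad 0<\sigma\le\sigma_0,\qquad |\bar v|\le\tfrac12\zeta\,v_N, \tag{15}$$
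>
> *the metric (1), (12), (14) solves the Einstein–Vlasov equations with a non-negative distribution of stars on spatially bounded orbits. The distribution is given by (11), (20), (21) and (26). The spacetime is smooth on $\mathbb R^4$, asymptotically flat, geodesically complete and globally hyperbolic. Its density is everywhere positive, and its mass and angular momentum are finite and positive.*

To prove this, we begin with the geometry. Positivity of $\rho_N$ implies that $d\psi/ds>0$ on $[0,1]$, and that $(r\psi)'$ decreases from 1 to 0. Hence $1-\varepsilon\le D^2\le1$, and

$$v^2=v_N^2/N^2,\qquad v_N^2=\tfrac12\varepsilon s(1-s^2)\,d\psi/ds .$$

The condition on $\varepsilon_1$ says that $v$ is bounded away from 1, and it forces $\varepsilon_1<1$. It always holds for $\varepsilon_1<2/3$, because $-r\psi'\le\psi\le1$.

Substituting (14) in (4) gives $8\pi\Pi=h/r^2$. With $\rho_0:=N^2\rho_N/D^4$, it also gives

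$$\rho=\rho_0-\frac1{8\pi r^2}\Big(\frac{rhN^2}{D^2}\Big)',\qquad \frac{2j}{\rho_0v}=(1+h)\,\frac{4D^2\bar v+r^2\omega'}{2v_N}-\frac{D^2r\omega'h'}{16\pi\rho_Nv_N}. \tag{16}$$

Below, constants $C$ and $O$-terms are uniform in $r$, $\mu$, $\varepsilon\le\varepsilon_1$ and small $\sigma$. A function is called *regular* if it is smooth in $s\in[0,1]$ with each derivative bounded uniformly in the same sense.

Since $r\partial_r=-s(1-s^2)\partial_s$, we have $r^2\omega'=O(\sigma)v_N$ and $h'=O(\varepsilon^2\sigma^2rs^6)$. Both $k^2$ and $\rho-\rho_0$ are $O(\varepsilon^2\sigma^2s^6)$, while $\varepsilon s^5\le C\rho_0$. Thus (7), (10) and (15) yield

$$\mathcal T^{00}=\rho_0\,[1+O(\sigma^2)],\qquad |\mathcal T^{0\alpha}|\le[\zeta+O(\sigma)]\,\rho_0v,\qquad v_\pm=\pm v\,[1+O(\sigma)]. \tag{17}$$

We now construct the warm stars at fixed $\mu$. Put

$$\tau=\varepsilon\sigma^2\mu^2,\qquad y=s^4(1-s^2)\varpi^2,\qquad u=\psi+\tau y,\qquad V^2=N^2-w^2=1-\varepsilon u. \tag{18}$$

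For small $\sigma$, both $\psi$ and $u$ are regular coordinates on $[0,1]$ with the same end points as $s$. A boost with velocity $w/N$ along $\mathbf e_\alpha$ introduces momenta $\tilde p$ for which

$$E=V\tilde p^0,\qquad p^\alpha=\frac{N\tilde p^\alpha-w\tilde p^0}{V},\qquad \frac{dp^r\,dp^\alpha}{p^0}=d\tilde p^0\,d\varphi ,$$

where $\varphi$ is the polar angle in the $(p^r,\tilde p^\alpha)$ plane. Writing $E^2=1-\varepsilon x$, the stars with $E\le1$ at this point have $0\le x\le u$.

With $\lambda=\varepsilon^2\sigma^2/8\pi$, the radial stress required by (7) is $\lambda P_*(\psi)$, where

$$P_*(\psi)=\frac{\psi^6\,[A+\mu^2\beta\,(1+h)]}{(1-\varepsilon\psi)^2},\qquad \beta=\frac{N^4}{2D^2}\Big(\frac{r\omega'}{\varepsilon\sigma\psi^3}\Big)^2. \tag{19}$$

Here $\beta$ and $h$ are regarded as functions of $\psi$. The function $\beta$ is regular and is independent of $A$ and $\sigma$. We seek

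$$f_w=F_0(x,\mu^2)+\operatorname{sgn}(L_z)\,F_1(x,\mu^2), \tag{20}$$

with $f_w=0$ for $x<0$. The even part will give the required stress up to a small residual, which the odd part will cancel exactly.

For any $P(u)$ equal to $u^6$ times a smooth function, define

$$F_0=KE\int_0^x\frac{Q_{uuu}(u)}{\sqrt{x-u}}\,du,\qquad Q=(1-\varepsilon u)^2P,\qquad K=\frac{2\lambda}{\pi^2\varepsilon^{5/2}}. \tag{21}$$

Freeze the value of $\mu$ in $F_0$, and regard $w$ as a free parameter. A three-dimensional gas with distribution $F_0$ and energy $E=Np^0+wp^\phi$ is isotropic after the boost. Its pressure is

$$\frac{4\pi}{3V^4}\int F_0\,(E^2-V^2)^{3/2}\,dE=\lambda P(u).$$

The equality follows by exchanging the two integrations and using $\int_0^1z^{-1/2}(1-z)^{3/2}dz=3\pi/8$. This pressure is also the $\alpha$-average of the planar stress evaluated at $w\cos\alpha$.

Schlömilch's formula [15] inverts such an average. If $g$ is continuous and $\bar g(w)=\frac2\pi\int_0^{\pi/2}g(w\sin\chi)\,d\chi$ is $C^1$, then $g(w)=\bar g(0)+w\int_0^{\pi/2}\bar g_w(w\sin\chi)\,d\chi$. Applying it gives

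$$\lambda^{-1}\mathcal T^{rr}[F_0]=P(\psi)+2\tau y\int_0^{\pi/2}P_u(\psi+\tau y\sin^2\chi)\sin\chi\,d\chi=:P(\psi)+\tau\,\psi^9(1-\psi)\,Z(\psi). \tag{22}$$

The function $Z$ is smooth and depends linearly on $P$, since $y$ contains the factor $s^4(1-s)$ and $P_u$ contains the factor $u^5$.

To keep $F_1$ bounded, the residual must vanish to high order at the centre, $\psi=1$. We therefore take

$$P(u)=P_*(u)+\tau\,u^9(1-u)\,[a_1+a_2(1-u)],\qquad a_1=-Z(1),\quad a_2=Z_\psi(1). \tag{23}$$

The two conditions form a linear system for $(a_1,a_2)$ with matrix $I+O(\tau)$, so they have a unique bounded solution. The residual is then

$$\Delta:=\lambda^{-1}\mathcal T^{rr}[F_0]-P_*(\psi)=\tau\,\psi^9(1-\psi)^3X,\qquad X=\frac{Z-Z(1)-Z_\psi(1)(\psi-1)}{(1-\psi)^2}, \tag{24}$$

and $X$ is regular.

For the odd part of (20), the weight $|p^\alpha|$ in (6) becomes $p^\alpha$. The term in $\tilde p^\alpha$ integrates to zero over $\varphi$, leaving

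$$\mathcal T^{rr}[F_1]=-\frac{\pi^2w}{V}\int F_1\,[(\tilde p^0)^2-1]\,\tilde p^0\,d\tilde p^0=-\frac{\pi^2\varepsilon^2w}{2V^5}\int_0^uF_1(x)\,(u-x)\,dx. \tag{25}$$

This can be inverted by two differentiations. Since $w=\sqrt{\varepsilon\tau}\,s^2\sqrt{1-s^2}\,\varpi$, equation (24) shows that

$$\frac{V^5\Delta}{w}=\sqrt{\tau/\varepsilon}\;u^7(1-u)^{5/2}\,Y(u),$$

with $Y$ regular. Hence

$$F_1=K\sqrt\tau\;\frac{d^2}{dx^2}\Big[x^7(1-x)^{5/2}\,Y(x)\Big] \tag{26}$$

gives $\mathcal T^{rr}[F_1]=-\lambda\Delta$. The warm stars now have exactly the required radial stress.

It remains to establish positivity. Choose $A$ so that

$$120A>\sup\big|u^{-3}\,\partial_u^3\big(u^6\beta(u)\big)\big|,$$

where the supremum is over $0<u\le1$ and $\varepsilon\le\varepsilon_1$. By (19) and (23), $Q/u^6-A-\mu^2\beta$ is $\sigma^2$ times a regular function. For small $\sigma$, the ratio $Q_{uuu}/u^3$ therefore lies between two positive constants. Equations (21) and (26) then give

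$$C^{-1}Kx^{7/2}\le F_0\le CKx^{7/2},\qquad |F_1|\le CK\sqrt\tau\,x^5. \tag{27}$$

Thus $0\le f_w\le2F_0$ once $\sigma$ is small.

The region $0\le x\le u$ has measure $2\pi(V^{-1}-1)=O(\varepsilon u)$ with respect to $d\tilde p^0d\varphi$. On it $p^0=O(1)$ and $p^\alpha=O(\sqrt{\varepsilon u})$. Hence $\mathcal T_w^{00}\le CK\varepsilon^{3/2}u^5\le C\sigma^2\rho_0$.

In $\mathcal T^{0\alpha}_w$, replace $p^0$ and $p^\alpha$ by $\tilde p^0$ and $\tilde p^\alpha$. This changes the factors $p^0p^\alpha|p^\alpha|$ and $p^0(p^\alpha)^2$ by $O(w\sqrt{\varepsilon u})$, and so changes the integral by $O(\sigma^2\rho_0w)$. After the replacement the $F_0$ term vanishes by parity, and the $F_1$ term equals $\lambda V\Delta/w$ by (25). Finally $w\le C\sqrt\tau\,v$, and $\lambda V|\Delta|/w\le C\sigma^2\sqrt\tau\,\rho_0v$ by (24). We conclude that

$$\mathcal T_w^{00}\le C\sigma^2\rho_0,\qquad |\mathcal T_w^{0\alpha}|\le C\sigma^3\rho_0v. \tag{28}$$

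Since $\zeta<1$, equations (17) and (28) imply, for small $\sigma$, that $|v_\pm|<1$ and

$$v_-\mathcal T_c^{00}<\mathcal T^{0\alpha}_c<v_+\mathcal T_c^{00}\qquad(r>0).$$

By (11) this is the statement $n_\pm>0$. The Einstein–Vlasov equations are therefore satisfied with a non-negative distribution, and the dominant and strong energy conditions follow. The density is positive by (17). Cold stars stay at fixed radius and warm stars have $E<1$, so every orbit is bounded.

The global properties follow directly. The functions $N$, $\omega$ and $(B^2-1)/r^2$ are smooth in $r^2$, so the metric is smooth at the centre and on the axis. At infinity

$$N^2=1-\frac{2M}{r}+O(r^{-2}),\qquad B^2=1+\frac{2M}{r}+O(r^{-2}),\qquad \omega=\frac{2J}{r^3}+O(r^{-4}),$$

with $M=\frac12\varepsilon\,\psi_s(0)>0$ and $J=\frac12\varepsilon\sigma\varpi(0)>0$. The lapse is bounded above and below, the shift is bounded, and the slices are uniformly Euclidean. Each slice is thus a Cauchy surface. By (18), $-g_{tt}\ge1-\varepsilon$. Conservation of $E$ and of $g(p,p)$ then bounds the Cartesian components of the tangent to any geodesic, which gives completeness. This finishes the proof.

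The simplest member of the family has $\psi=s$ and $\varpi=1$, and is a rotating version of Plummer's model [16]. Restoring $b$, we have $\varepsilon=2M/b$ and $\sigma=J/(Mb)$. With $S=\sqrt{r^2+b^2}$ and $A=3$, it reads

$$N^2=1-\frac{2M}{S},\qquad \omega=\frac{2J}{S^3},\qquad \frac1{B^2}=\frac{N^2+12J^2r^2/(S^6N^2)}{1-2Mb^2/S^3}. \tag{29}$$

Here $\rho_N=3Mb^2/(4\pi S^5)$. The streaming angular velocity, $\bar v/r=5J/(2MS^2)$, falls with radius. The last condition in (15) holds with $\zeta=5J/\sqrt{M^3b}$.

For this profile $\max(2\psi-r\psi')=2$, so every $\varepsilon_1<1$ is allowed. With a suitable $A$ and small $J$, the central redshift can therefore be arbitrarily large.

For galaxies we can give explicit constants: *the metric (29) is a solution, with all the properties stated above, whenever*

$$2M/b\le10^{-5},\qquad 0<J\le0.19\sqrt{M^3b}. \tag{30}$$

In this range $\zeta\le0.95$, $\sigma^2\le2\times10^{-7}$ and $\sqrt\tau\le1.5\times10^{-6}$. Also

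$$\beta(u)=\frac92\,\frac{(1-u^2)^2(1-\varepsilon u)^2}{1-\varepsilon u^3}.$$

The functions $P$, $Z$, $X$ and $Y$ are analytic, so Cauchy's estimates make each step of the proof quantitative.

(i) Suppose $|a_1|,|a_2|\le3\times10^4$. Then $|P|\le460|u|^6$ for complex $|u|\le3$, and hence $|P_u|\le3700|u|^5$ for $|u|\le2.01$. By (22), $|Z|\le2.3\times10^4$ for $|s|\le2$, and the same bound holds for $|Z(1)|$ and $|Z_s(1)|$. The affine map defined by (23) thus sends this square into its interior, and its fixed point lies there.

(ii) The maximum principle gives $|X|\le6.9\times10^4$ for $|s|\le2$. We have

$$Y=V^5X\,(1+s)^{-1/2}\,(s/u)^7\,\big[(1-s)/(1-u)\big]^{5/2},$$

so $|Y|\le10^5$ within distance $\frac12$ of $[0,1]$. Equation (26) then gives $|F_1|\le1.3\times10^7K\sqrt\tau\,x^5\le20Kx^5$.

(iii) For $|u|\le2$, the ratio $Q/u^6$ differs from $3+\frac92\mu^2(1-u^2)^2$ by at most $0.02$. On $[0,1]$,

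$$u^{-3}\partial_u^3\big[u^6(1-u^2)^2\big]=120-672u^2+720u^4\in[-36.8,\,168].$$

Hence $189\le Q_{uuu}/u^3\le1122$, and (21) gives $170\le F_0/(Kx^{7/2})\le1030$. Together with (ii), this shows that $f_w\ge0$.

(iv) The argument for (28) now yields $8\pi\mathcal T_w^{00}\le2200\,\sigma^2\varepsilon s^5$, whereas $8\pi\rho_0\ge2.99\,\varepsilon s^5$. Thus $\mathcal T^{00}_w\le2\times10^{-4}\rho_0$. In the same way $|\mathcal T_w^{0\alpha}|\le10^{-7}\rho_0v$.

(v) We have $|r^2\omega'|/v_N\le3\sigma\sqrt{2\varepsilon}<10^{-5}$, and the terms in $h$ and $k^2$ in (7) and (16) are smaller still. Hence $\mathcal T_c^{00}\ge0.999\rho_0$, $|\mathcal T_c^{0\alpha}|\le0.951\rho_0v$ and $|v_\pm|\ge0.999v$. It follows that $n_\pm>0$, which proves (30).

The range (30) covers peak circular speeds up to $415\ \mathrm{km\,s^{-1}}$. At $230\ \mathrm{km\,s^{-1}}$ it allows $J/M^2$ up to $150$. The central streaming speed reaches 47% of the circular speed, so the rotation is not small compared with the orbital motion.

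More general galaxies are obtained by prescribing the observables. Take any curve $v_N(r)$ on a finite range of radii for which $\rho_N=(rv_N^2)'/(4\pi r^2)$ is smooth and positive. This includes curves that are exactly flat outside a core. Take also any smooth streaming profile, not identically zero, with $0\le\bar v\le\frac12\zeta v_N$. Extend both with Plummer tails, and integrate (13) for $\Phi$ and $\omega$. Scaling all speeds by a common factor scales $\sqrt\varepsilon$ and $\sigma$ by that factor and leaves $\zeta$ unchanged. Every such model therefore has an exact relativistic counterpart once its speeds are sufficiently small compared with $c$.

The rotation curve of the exact solution follows from (10) with $\mu=1$:

$$r\Omega_\pm=r\omega+\tfrac12r^2\omega'\pm\sqrt{v_N^2+\tfrac14r^4\omega'^2}, \tag{31}$$

where $\Omega_\pm=d\phi/dt$ for equatorial circular orbits. For these galaxies $r\Omega_\pm=\pm v_N[1+O(\varepsilon)]$ and $T^{00}=\rho_N[1+O(\varepsilon)]$, while $T^{0\phi}/T^{00}=\bar v\sin\theta+O(\varepsilon\sigma)$. Within this family, the full nonlinearity of Einstein's equations changes the mass inferred from a rotation curve only at relative order $v^2/c^2$. This agrees with the general arguments of Costa and Natário [17], and does not support the large revision of dark matter estimates proposed in [1].

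The solutions have definite limits. Their density is nearly spherical and has an infinite tail, so they describe rotating spheroids and haloes. They contain many streams, and the cold stars form a singular measure in phase space, as in Einstein's cluster. We have not studied their stability. An explicit thick, strongly flattened disc remains to be found.
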